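\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\val}{\mathsf{FRAC}}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{proofof}[1]{{\vspace*{5pt}\noindent\bf Proof of #1: }}{\hfill\rule{2mm}{2mm}}

\title{Breaking the $2/3$ and $3/4$ Barriers for Online Matching\\ in Uniform-Length Convex Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bipartite matching when the offline vertices are ordered and every request accepts exactly $d$ consecutive ones. Feng, Tang, Wang, and Wu gave a randomized algorithm whose competitive ratio tends to $2/3$ as $d$ grows, and proved an upper bound of $3/4$. We improve both bounds. We give a deterministic algorithm with ratio $17/24-O(\sqrt{\log d/d})$, where $17/24>0.708$. We also show that no algorithm, even a randomized or fractional one, has a ratio above $35/48+O(1/d)$, where $35/48<0.730$. The asymptotic gap therefore shrinks from $1/12$ to $1/48$. Our algorithm rounds a fractional algorithm, \textsc{Pour}, that is $17/24$-competitive for every $d$. The rounding applies to every fractional algorithm, which shows that randomization has asymptotically no value in this model.
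\end{abstract}

\section{Introduction}

In online bipartite matching, introduced by Karp, Vazirani, and Vazirani~\cite{KVV90}, requests are revealed one by one, and each must be given a compatible free resource at once or be lost. An algorithm is judged by its competitive ratio, the fraction of the maximum matching that it guarantees in expectation. On general graphs the best ratio is $1/2$ for deterministic algorithms and $1-1/e$ for randomized ones.

Resources such as appointment slots or frequency channels come with a natural order, and a request typically accepts a window of them. The compatibility graph is then convex~\cite{Glo67}. Feng, Tang, Wang, and Wu~\cite{FTWW26} showed that windows of arbitrary lengths are as hard as general graphs, but that windows of a common length $d\geq2$ are easier. For this \emph{uniform-length} model they proposed \textsc{Flip}, which tosses one coin and then either always takes the first free neighbor or always takes the last one. They proved that its ratio is exactly $\frac{2d-1}{3d-2}$. This holds even against a \emph{semi-adaptive} adversary, which fixes the graph, observes the coin, and then orders the requests. They also proved an upper bound of $3/4$ for all algorithms. To our knowledge, neither bound has been improved since. This leaves the following question:
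\begin{center}
\emph{Is either $2/3$ or $3/4$ the optimal ratio in the uniform-length model?}
\end{center}

\subsection{Our Results}

We show that neither is. Moreover, for long windows the ratio $2/3$ can be surpassed without any randomness. Throughout the paper, let
\begin{equation*}
    \varepsilon_d:=\frac{8\ln d+4}{\sqrt{2d\ln d}}=O\left(\sqrt{\frac{\log d}{d}}\right).
\end{equation*}

\begin{theorem}\label{thm:main}
    For every $d\geq2$, there is a deterministic algorithm with competitive ratio at least $\frac{17}{24}\cdot\frac{1}{1+\varepsilon_d}$ for online matching in uniform-length convex bipartite graphs.
\end{theorem}

Since the algorithm is deterministic, its guarantee holds against a fully adaptive adversary. Against such an adversary, the ratio of \textsc{Flip} tends to $1/2$~\cite{FTWW26}. Theorem~\ref{thm:main} follows at once from the next two results. The first concerns fractional algorithms, which may split a request among its neighbors, and it has no error term.

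\begin{theorem}\label{thm:pour}
    For every $d\geq2$, the fractional algorithm \textsc{Pour} is $\frac{17}{24}$-competitive.
\end{theorem}

\begin{theorem}\label{thm:rounding}
    For every $d\geq 2$, every $c$-competitive fractional algorithm can be converted into a deterministic integral algorithm that is $\frac{c}{1+\varepsilon_d}$-competitive.
\end{theorem}

The matching probabilities of a randomized algorithm form a fractional algorithm with the same ratio. Theorem~\ref{thm:rounding} thus shows that the optimal deterministic, randomized, and fractional ratios agree up to a factor of $1+\varepsilon_d$. We complement these guarantees with an impossibility result for all three classes.

\begin{theorem}\label{thm:hardness}
    No fractional algorithm, and hence no randomized algorithm, has a competitive ratio larger than $\frac{35}{48}+O(1/d)$. When $9$ divides $d$, the bound is $\frac{35d}{48d-18}$.
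\end{theorem}

As $d\to\infty$, the optimal ratio is therefore confined to $\left[\frac{34}{48},\frac{35}{48}\right]$, up to $o(1)$ terms. The previous range was $\left[\frac{32}{48},\frac{36}{48}\right]$. Running \textsc{Flip} on short windows also gives a single guarantee above $2/3$ for all lengths.

\begin{corollary}\label{cor:all-d}
    There is an algorithm whose ratio against the semi-adaptive adversary is at least $\frac23+5\cdot10^{-7}$ for every $d\geq2$.
\end{corollary}

Two questions remain open. First, we do not determine the exact asymptotic ratio. Second, our rounding loss decays slowly, and we have not optimized it. \textsc{Pour} has a better guarantee than \textsc{Flip} for all $d\geq4$, but we claim the same for our integral algorithm only when $d\geq2\cdot10^5$. This is why the constant in Corollary~\ref{cor:all-d} is so small. We do not know whether an integral algorithm can achieve $17/24$ for every $d$.

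\subsection{Our Techniques}

\paragraph{Two Levels and Two Aiming Distributions.}
A request is rejected only when an interval of at least $d$ vertices is full. The algorithm should therefore keep the requests that stick out of such an interval from being matched inside it. If a request sticks out on one side, splitting it between its two endpoints, as \textsc{Flip} does in expectation, keeps half of it outside. This fails when the request bridges a short gap between two full intervals, so \textsc{Pour} also aims some flow at the interior of the window. In addition, it fills all neighbors to load $1/2$ before raising any of them further. The use of levels comes from the bounded-degree algorithm of Buchbinder, Jain, and Naor~\cite{BJN07}.

\paragraph{Charging Deficits to Full Runs.}
Our analysis shares the gain of each unit of flow between its two endpoints, as in online primal-dual proofs~\cite{BJN07,DJK13}. We set the shares in hindsight, and only vertices in or around a long full interval receive one. The resulting dual solution is infeasible near the boundaries of these intervals. However, distinct requests have distinct partners in the optimal matching, so few requests can be matched close to a boundary. Each long full interval has a surplus of at least $d/12$, which pays for these deficits.

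\paragraph{Rounding by Balancing Cuts.}
We give each request a target and match it to the nearest free neighbor. The loss of this rule is controlled by the discrepancy between the targets and the fractional solution at the two ends of each long matched interval. We keep these discrepancies small with Spencer's hyperbolic cosine potential~\cite{Spe77}.

\paragraph{Hiding the Shift Twice.}
The $3/4$ instance of~\cite{FTWW26} is periodic and hides which of two shifts will be congested. Ours hides one of eight shifts and reveals it in two steps. The first requests are placed so that they take up few of the positions needed in the second step.

\subsection{Other Related Work}

We refer to~\cite{Meh13,HTW24} for surveys of online matching.

\paragraph{Online Matching with Bounded Degree.}
When every request has at most $d$ neighbors, the fractional algorithm of~\cite{BJN07} has ratio $1-(1-1/d)^d$, which tends to $1-1/e$. For degree two, Bhangale, Chakraborty, and Harsha~\cite{BCH25} showed that the optimal randomized ratio is about $0.7178$, strictly below the fractional ratio of $3/4$.

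\paragraph{Online Rounding and Discrepancy.}
Fractional matchings cannot in general be rounded online without loss; see Buchbinder, Naor, and Wajc~\cite{BNW23}. Deterministic online rounding by an exponential potential was used for set cover by Alon et al.~\cite{AAABN09}. Our cut-balancing problem is a variant of online interval discrepancy~\cite{JKS19,BJSS20}.

\section{Preliminaries}

\paragraph{Notations.}
We write $[a,b]$ for the set of integers from $a$ to $b$, and $z^+$ for $\max\{z,0\}$. For a vector $x$ and a set $S$, let $x(S):=\sum_{u\in S}x(u)$.

The offline vertices are $U=[1,m]$ and are known in advance. The online vertices, or \emph{requests}, form a set $V$. A request $v$ reveals its neighborhood $N(v)=[s(v),s(v)+d-1]\subseteq U$ on arrival. An integral algorithm then irrevocably matches $v$ to a free neighbor or rejects it. A \emph{fractional algorithm} deterministically and irrevocably chooses a vector $x_v\geq0$ supported on $N(v)$, with $x_v(U)\leq1$. It must keep the \emph{load} $\sum_v x_v(u)$ of every $u\in U$ at most $1$. Its value is $\val:=\sum_v x_v(U)$.

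We write $\alg$ for the size of the matching of an integral algorithm and $\opt$ for the size of a maximum matching. An algorithm is $c$-competitive if its expected value is at least $c\cdot\opt$ on every instance.

A \emph{run} of a set $S\subseteq U$ is a maximal interval contained in $S$. A run is \emph{long} if it has at least $d$ vertices. A \emph{gap} of $S$ is a run of $U\setminus S$. Both of our algorithms rely on the following observation.

\begin{lemma}[No Crossing]\label{lem:crossing}
    Let $J\subseteq U$ be an interval, and let $O\subseteq U$ contain the (at most two) vertices of $U\setminus J$ that are next to $J$. If $t\in N(v)\setminus J$, then no vertex of $O\cap N(v)$ nearest to $t$ lies in $J$.
\end{lemma}
\begin{proof}
    Let $u\in J\cap N(v)$, and let $u'$ be the vertex next to $J$ on the side of $t$. Then $u'$ equals $t$ or lies between $t$ and $u$. So $u'\in O\cap N(v)$, and $u'$ is strictly closer to $t$ than $u$ is.
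\end{proof}

\section{A Simple Fractional Algorithm: \textsc{Pour}}

For a request $v$ and a \emph{level} $j\in\{1,2\}$, let $\pi_{v,j}$ be the probability distribution that puts mass $\lambda_j$ on each of the two endpoints of $N(v)$ and spreads a further mass $\mu_j$ uniformly over all $d$ vertices of $N(v)$. We use
\begin{equation*}
    (\lambda_1,\mu_1)=\left(\frac14,\frac12\right),\qquad (\lambda_2,\mu_2)=\left(\frac{11}{30},\frac4{15}\right).
\end{equation*}

\begin{tcolorbox}[title=\textsc{Pour}]
    When a request $v$ arrives, send its flow continuously as follows, until one unit has been sent or all its neighbors have load $1$.
    \begin{itemize}
        \item Let $j\in\{1,2\}$ be the smallest level such that some neighbor of $v$ has load less than $j/2$. Call the neighbors with load less than $j/2$ \emph{open}.
        \item For each $t\in N(v)$, send flow at rate $\pi_{v,j}(t)$ to the open neighbor nearest to $t$, breaking ties toward the smaller index. We call this \emph{level-$j$ flow aimed at $t$}.
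    \end{itemize}
\end{tcolorbox}

The rates change only when a load reaches $1/2$ or $1$, so each arrival consists of finitely many steps. The first half unit received by a vertex is level-$1$ flow, and the rest is level-$2$ flow.

\subsection{Full Runs and Half-full Runs}

Fix an instance, and let $y_u$ be the final load of $u$.

\begin{definition}[Full and Half-full Runs]
    Let $F$ be the union of the long runs of $\{u:y_u=1\}$. Let $A$ be the union of those runs of $\{u:y_u\geq1/2\}$ that contain a run of $F$. Let $k_F$ and $k_A$ be the numbers of runs of $F$ and of $A$.
\end{definition}

Thus $F\subseteq A$, all runs of both sets are long, $k_A\leq k_F$, and $|F|\geq d\cdot k_F$. For a request $v$, let $f_j(v)$ be its total level-$j$ flow. Let $a(v)$ be its level-$1$ flow into $A$, and let $b(v)$ be its level-$2$ flow into $F$.

\begin{lemma}\label{lem:basic}
    Every request $v$ satisfies the following.
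    \begin{itemize}
        \item[(1)] $a(v)\leq f_1(v)\cdot\pi_{v,1}(A)$ and $b(v)\leq f_2(v)\cdot\pi_{v,2}(F)$.
        \item[(2)] If $N(v)\not\subseteq F$, then $f_1(v)+f_2(v)=1$.
        \item[(3)] If $f_2(v)>0$, then $N(v)$ lies in a run of $A$ or is disjoint from $A$.
    \end{itemize}
\end{lemma}
\begin{proof}
    The vertices next to a run of $A$ have load less than $1/2$ at all times. By Lemma~\ref{lem:crossing}, level-$1$ flow aimed outside $A$ never enters $A$. Likewise, the vertices next to a run of $F$ always have load less than $1$, so level-$2$ flow aimed outside $F$ never enters $F$. This proves (1).

    If $v$ sends less than one unit, then its $d$ neighbors all have load $1$ and so belong to $F$. This proves (2). If $f_2(v)>0$, then $N(v)$ lies in a single run of $\{u:y_u\geq1/2\}$, which proves (3).
\end{proof}

\subsection{From the Competitive Ratio to Two Deficits}

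We charge a price of $7/12$ per unit of level-$1$ flow into $A$, and a price of $1$ per unit of level-$2$ flow into $F$. Request $v$ keeps
\begin{equation}\label{eq:gain}
    g(v):=f_1(v)+f_2(v)-\frac7{12}\,a(v)-b(v)\geq\frac5{12}\,f_1(v).
\end{equation}
Since $\sum_v a(v)=|A|/2$ and $\sum_v b(v)=|F|/2$, we have
\begin{equation}\label{eq:value}
    \val=\sum_v g(v)+\frac7{24}|A|+\frac12|F|
    =\sum_v g(v)+\frac7{24}|A\setminus F|+\frac{17}{24}|F|+\frac1{12}|F|.
\end{equation}

Fix a maximum matching, and call the vertex it assigns to a request the \emph{partner} of that request. Let $V_0$ be the set of requests with a partner outside $A$, and let $V_1$ be the set of those with a partner in $A\setminus F$. Let $V_2$ consist of the others, whose partner is in $F$ or does not exist.

\begin{definition}[Deficits]
    Define
    \begin{equation*}
        X:=\sum_{v\in V_0}\left(\pi_{v,1}(A)-\frac12\right),\qquad
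        Y:=\sum_{v\in V_1}f_2(v)\left(\pi_{v,2}(F)-\frac7{12}\right)-\frac5{12}\sum_{v\in V_2}f_1(v).
    \end{equation*}
\end{definition}

\begin{lemma}\label{lem:reduction}
    We have $\val-\frac{17}{24}\,\opt\geq\frac{d}{12}\,k_F-\frac7{12}\,X-Y$.
\end{lemma}
\begin{proof}
    Partners are distinct, so $\opt\leq|V_0|+|V_1|+|F|$ and $|V_1|\leq|A\setminus F|$. Equation~\eqref{eq:value} gives
    \begin{equation*}
        \val-\frac{17}{24}\,\opt\geq\frac{|F|}{12}+\sum_{v\in V_0}\left(g(v)-\frac{17}{24}\right)+\sum_{v\in V_1}\left(g(v)-\frac5{12}\right)+\sum_{v\in V_2}g(v).
    \end{equation*}
    By Lemma~\ref{lem:basic}(2), every $v\in V_0\cup V_1$ has $f_1(v)+f_2(v)=1$. If $v\in V_0$, then $N(v)\not\subseteq A$, so $b(v)=0$ by Lemma~\ref{lem:basic}(3). Hence, by Lemma~\ref{lem:basic}(1),
    \begin{equation*}
        g(v)-\frac{17}{24}=\frac7{24}-\frac7{12}\,a(v)\geq-\frac7{12}\left(\pi_{v,1}(A)-\frac12\right).
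    \end{equation*}
    If $v\in V_1$, then $a(v)\leq f_1(v)=1-f_2(v)$. Hence
    \begin{equation*}
        g(v)-\frac5{12}\geq\frac7{12}\,f_2(v)-b(v)\geq-f_2(v)\left(\pi_{v,2}(F)-\frac7{12}\right).
    \end{equation*}
    For $v\in V_2$ we use Equation~\eqref{eq:gain}. The lemma follows from $|F|\geq d\cdot k_F$.
\end{proof}

\section{Bounding the Deficits}

In this section, we bound $X$ and $Y$ in terms of the numbers of runs. We first record how a neighborhood can meet a union of long runs.

\begin{lemma}\label{lem:geometry}
    Let $S\subseteq U$ be a set whose runs are all long, let $K$ be a gap of $S$, and let $u\in N(v)\cap K$. Then $N(v)$ lies in the union of $K$ and the runs of $S$ next to $K$. Moreover, for $j\in\{1,2\}$:
    \begin{itemize}
        \item[(1)] if $N(v)$ meets exactly one run $J$ of $S$, then $\pi_{v,j}(S)\leq1-\lambda_j-\mu_j\cdot\dist(u,J)/d$;
        \item[(2)] if $N(v)$ meets two runs of $S$, then $|K|<d$ and $\pi_{v,j}(S)\leq1-\mu_j\cdot|K|/d$.
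    \end{itemize}
\end{lemma}
\begin{proof}
    An interval of $d$ vertices that contains $u$ cannot also contain a whole long run. This gives the first claim. In case (1), the set $N(v)\cap K$ contains an endpoint of $N(v)$ and has at least $\dist(u,J)$ vertices. In case (2), $K$ is a proper subset of $N(v)$.
\end{proof}

\subsection{The First-level Deficit}

The choice of $\pi_{v,1}$ balances requests that stick out of one run against requests that bridge a gap.

\begin{lemma}\label{lem:X}
    We have $X\leq\frac d8\,k_A$.
\end{lemma}
\begin{proof}
    The claim is clear if $A=\varnothing$. Otherwise, group the requests of $V_0$ by the gap of $A$ that contains their partner.

    Consider a gap $K$ between two runs, and let $\gamma:=|K|/d$. Define the non-increasing function
    \begin{equation*}
        \varphi(t):=\max\left\{\tfrac12-t,\ 1-\gamma,\ 0\right\}.
    \end{equation*}
    If $v$ has partner $u\in K$, then Lemma~\ref{lem:geometry} gives $\pi_{v,1}(A)-\frac12\leq\frac12\,\varphi(\dist(u,A)/d)$. Identify the $i$-th vertex $u$ of $K$ with the real interval from $(i-1)/d$ to $i/d$. Every point $t$ of this interval satisfies $\min\{t,\gamma-t\}\leq\dist(u,A)/d$. Each vertex is the partner of at most one request, so the contribution of $K$ to $X$ is at most
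    \begin{equation*}
        \frac d2\int_0^\gamma\varphi(\min\{t,\gamma-t\})\,\mathrm{d}t=d\int_0^{\gamma/2}\varphi(t)\,\mathrm{d}t.
    \end{equation*}
    The last integral equals
    \begin{equation*}
        \begin{cases}
            \frac12\gamma(1-\gamma)\leq\frac18, & \gamma\leq\frac12,\\[2pt]
            \frac12\gamma(1-\gamma)+\frac12\left(\gamma-\frac12\right)^2=\frac18, & \frac12\leq\gamma\leq1,\\[2pt]
            \int_0^{1/2}\left(\frac12-t\right)\mathrm{d}t=\frac18, & \gamma\geq1.
        \end{cases}
    \end{equation*}
    Thus each of the $k_A-1$ gaps between runs contributes at most $d/8$.

    There are at most two other gaps, at the ends of $U$. Each is next to only one run, so by Lemma~\ref{lem:geometry}(1) it contributes at most $\sum_{z\geq1}\frac12\left(\frac12-\frac zd\right)^+\leq d/16$.
\end{proof}

\subsection{The Second-level Deficit}

Short gaps are more costly at the second level, where the price is higher. What saves us is that such a gap is already half full, which leaves fewer requests to send level-$2$ flow around it.

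\begin{lemma}\label{lem:Y}
    We have $Y\leq\frac{3d}{320}\,k_A+\frac d{12}\,(k_F-k_A)$.
\end{lemma}
\begin{proof}
    Call a run of $A\setminus F$ \emph{inner} if it lies between two runs of $F$ within one run of $A$, and \emph{outer} otherwise. There are exactly $k_F-k_A$ inner runs and at most $2k_A$ outer runs. For such a run $K$, let $V_K\subseteq V_1$ be the set of requests with a partner in $K$, and let
    \begin{equation*}
        Y_K:=\sum_{v\in V_K}f_2(v)\left(\pi_{v,2}(F)-\frac7{12}\right).
    \end{equation*}

    \emph{Outer runs.} Here $K$ is next to a single run $J$ of $F$. If $v\in V_K$ and $f_2(v)>0$, then $N(v)$ lies in a run of $A$ by Lemma~\ref{lem:basic}(3). So $N(v)$ meets no run of $F$ other than $J$. Since $1-\lambda_2-\frac7{12}=\frac1{20}$ and partners are distinct, Lemma~\ref{lem:geometry}(1) gives
    \begin{equation}\label{eq:one-side}
        Y_K\leq\sum_{z\geq1}\left(\frac1{20}-\frac{4z}{15d}\right)^+\leq d\int_0^{3/16}\left(\frac1{20}-\frac{4t}{15}\right)\mathrm{d}t=\frac{3d}{640}.
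    \end{equation}

    \emph{Long inner runs.} If $|K|\geq d$, then no neighborhood meets both runs of $F$ next to $K$. Applying the estimate in Equation~\eqref{eq:one-side} to each of these two runs gives $Y_K\leq\frac{3d}{320}\leq\frac d{12}$.

    \emph{Short inner runs.} Let $\gamma:=|K|/d<1$ and $v\in V_K$. Either $N(v)\supseteq K$, or an endpoint of $N(v)$ lies in $K$. Since $\lambda_2\geq\mu_2$, in both cases $\pi_{v,2}(K)\geq\mu_2\gamma$. Therefore,
    \begin{equation}\label{eq:short}
        \pi_{v,2}(F)-\frac7{12}\leq\frac5{12}-\frac{4\gamma}{15},
    \end{equation}
    and the right-hand side is positive.

    The set $K$ receives $|K|/2$ units of level-$1$ flow. By Lemma~\ref{lem:geometry}, a request with a neighbor in $K$ has all its neighbors in $K\cup F$, so it belongs to $V_K\cup V_2$. Let $r_K$ be the level-$1$ flow that $K$ receives from $V_2$. Then $\sum_{v\in V_K}f_1(v)\geq|K|/2-r_K$. Since $|V_K|\leq|K|$, we obtain
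    \begin{equation*}
        \sum_{v\in V_K}f_2(v)\leq\frac{|K|}2+r_K.
    \end{equation*}
    Together with Equation~\eqref{eq:short}, this yields
    \begin{equation*}
        Y_K\leq\frac d2\cdot\gamma\left(\frac5{12}-\frac{4\gamma}{15}\right)+\frac5{12}\,r_K
        \leq\frac{125d}{1536}+\frac5{12}\,r_K\leq\frac d{12}+\frac5{12}\,r_K,
    \end{equation*}
    where the quadratic is maximized at $\gamma=25/32$.

    Finally, the runs $K$ are disjoint, so $\sum_K r_K\leq\sum_{v\in V_2}f_1(v)$. Summing the three estimates over all runs of $A\setminus F$ proves the lemma.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:pour}}
    By Lemmas~\ref{lem:X} and~\ref{lem:Y},
    \begin{equation*}
        \frac7{12}\,X+Y\leq\left(\frac7{96}+\frac3{320}\right)d\,k_A+\frac d{12}\,(k_F-k_A)\leq\frac d{12}\,k_F,
    \end{equation*}
    because $\frac7{96}+\frac3{320}=\frac{79}{960}<\frac1{12}$. Lemma~\ref{lem:reduction} now gives $\val\geq\frac{17}{24}\,\opt$.
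\end{proofof}

\section{From Fractional to Deterministic Algorithms}

We now prove Theorem~\ref{thm:rounding}. Fix any fractional algorithm and simulate it on the arriving requests. Let $p_v$ be the probability distribution on $N(v)$ obtained from $x_v$ by adding the missing mass $1-x_v(U)$ to the first neighbor $s(v)$. We will choose a \emph{target} $t_v\in N(v)$ for each request.

For $i\in[0,m]$, \emph{cut} $i$ separates $[1,i]$ from $[i+1,m]$. Let $q_{v,i}:=p_v([1,i])$. Summing over the requests seen so far, define
\begin{equation*}
    \xi_i:=\sum_v\bigl(\mathbf{1}[t_v\leq i]-q_{v,i}\bigr),\qquad
    W_i:=\sum_v q_{v,i}(1-q_{v,i}),\qquad
    \Psi:=\sum_{i=0}^m e^{-\eta^2W_i}\cosh(\eta\,\xi_i),
\end{equation*}
where $\eta:=\sqrt{2\ln d/d}\leq1$.

\begin{tcolorbox}[title=\textsc{Round}]
    When a request $v$ arrives:
    \begin{itemize}
        \item compute $p_v$, and choose the target $t_v\in N(v)$ that minimizes the new value of $\Psi$;
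        \item match $v$ to the free neighbor nearest to $t_v$, or reject $v$ if it has no free neighbor.
    \end{itemize}
    All ties are broken toward the smaller index.
\end{tcolorbox}

\subsection{From Rejected Requests to Boundary Cuts}

Let $\mathcal{J}$ be the collection of long runs of the final set of matched vertices. Let $B$ consist of the cuts $a-1$ and $b$ for all $[a,b]\in\mathcal{J}$. Distinct runs are separated by a free vertex, so these cuts are distinct. We have $|B|=2|\mathcal{J}|\leq2\,\alg/d$.

\begin{lemma}\label{lem:loss}
    We have $\val-\alg\leq\sum_{i\in B}|\xi_i|$.
\end{lemma}
\begin{proof}
    The neighborhood of a rejected request, and hence its target, lies in some $J=[a,b]\in\mathcal{J}$. The vertices next to $J$ are always free. By Lemma~\ref{lem:crossing}, every vertex of $J$ is therefore matched to a request whose target is in $J$. So the number of rejected requests with a target in $J$ is at most
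    \begin{equation*}
        |\{v:t_v\in J\}|-|J|=\xi_b-\xi_{a-1}+\sum_v p_v(J)-|J|
        \leq\xi_b-\xi_{a-1}+\sum_{v:\,s(v)\in J}\bigl(1-x_v(U)\bigr),
    \end{equation*}
    where the inequality holds because loads are at most $1$. Summing over $\mathcal{J}$ gives $|V|-\alg\leq\sum_{i\in B}|\xi_i|+|V|-\val$.
\end{proof}

\subsection{Bounding the Discrepancy}

A request $v$ \emph{spans} cut $i$ if $i$ and $i+1$ both belong to $N(v)$. Let $\Gamma$ be the set of cuts spanned by some request. A request that does not span cut $i$ changes neither $\xi_i$ nor $W_i$. In particular, $\xi_i=W_i=0$ for $i\notin\Gamma$.

\begin{lemma}\label{lem:potential}
    At the end of the algorithm, $\sum_{i\in\Gamma}e^{\eta|\xi_i|}\leq4d^3\cdot\alg$.
\end{lemma}
\begin{proof}
    Suppose that $t_v$ were drawn from $p_v$. The increment $Z$ of $\xi_i$ would have mean $0$ and variance $q_{v,i}(1-q_{v,i})$, and would satisfy $|Z|\leq1$. Since $e^z\leq1+z+z^2$ for $|z|\leq1$,
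    \begin{equation*}
        \E\left[e^{\pm\eta Z}\right]\leq1+\eta^2q_{v,i}(1-q_{v,i})\leq e^{\eta^2q_{v,i}(1-q_{v,i})}.
    \end{equation*}
    So $\Psi$ would not increase in expectation, and it does not increase under the best target. Thus $\Psi\leq m+1$ at the end. Each cut outside $\Gamma$ contributes exactly $1$, which leaves
    \begin{equation}\label{eq:potential}
        \sum_{i\in\Gamma}e^{-\eta^2W_i}\cosh(\eta\,\xi_i)\leq|\Gamma|.
    \end{equation}

    If $v$ spans cut $i$, then $1-q_{v,i}=x_v([i+1,i+d-1])$. Hence $W_i$ is at most the total load of $d-1$ vertices, and $e^{\eta^2W_i}\leq d^2$. Furthermore, the neighborhood of every request contains a matched vertex, and the requests adjacent to a given vertex span fewer than $2d$ cuts in total. Hence $|\Gamma|\leq2d\cdot\alg$. The lemma follows from Equation~\eqref{eq:potential} and $e^{|z|}\leq2\cosh z$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:rounding}}
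    Applying $z\leq e^z$ to $z=\eta|\xi_i|-4\ln d$ gives $\eta|\xi_i|\leq4\ln d+d^{-4}e^{\eta|\xi_i|}$. We sum this over $i\in B\cap\Gamma$. By Lemmas~\ref{lem:loss} and~\ref{lem:potential},
    \begin{equation*}
        \val-\alg\leq\frac1\eta\left(\frac{2\,\alg}{d}\cdot4\ln d+\frac{4\,\alg}{d}\right)=\varepsilon_d\cdot\alg.
    \end{equation*}
    Therefore $\alg\geq\val/(1+\varepsilon_d)$ on every instance.
\end{proofof}

Applying \textsc{Round} to \textsc{Pour} proves Theorem~\ref{thm:main}.

\begin{proofof}{Corollary~\ref{cor:all-d}}
    The first request reveals $d$. If $d<2\cdot10^5$, run \textsc{Flip}. By~\cite[Theorem~1.2]{FTWW26}, its ratio against the semi-adaptive adversary is $\frac{2d-1}{3d-2}=\frac23+\frac1{9d-6}>\frac23+5\cdot10^{-7}$. Otherwise, run the algorithm of Theorem~\ref{thm:main}. In this range $\varepsilon_d\leq6\sqrt{\ln d/d}<0.05$, so its ratio exceeds $0.674$ for every arrival order.
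\end{proofof}

\section{A $35/48$ Upper Bound for Any Algorithm}

In this section, we prove Theorem~\ref{thm:hardness}.

\paragraph{Construction of the Hard Instance.}
Assume that $d\geq9$, and let $w:=3\lfloor d/9\rfloor$ and $P:=8w$. Then $3w\leq d\leq3w+8\leq P$. For a large integer $T$, index the offline vertices as $U=[0,TP-1]$. A \emph{request at $r$} has neighborhood $[r,r+d-1]$. We omit every request below whose neighborhood is not contained in $U$.

Draw $h\in\{0,2w,4w,6w\}$ and $h'\in\{0,3w\}$ uniformly and independently. The requests arrive in three phases, from left to right within each phase.
\begin{itemize}
    \item In the \emph{first phase}, one request arrives at every $r$ with $r\bmod 2w\in[w,5w/3-1]$.
    \item In the \emph{second phase}, one request arrives at every $r$ with $(r-h)\bmod P\in[0,3w-1]$ that was not used in the first phase.
    \item In the \emph{third phase}, $3w$ requests arrive at every $r\equiv h+h'\pmod P$.
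\end{itemize}

Among any $P$ consecutive positions, the first phase uses $4\cdot\frac{2w}3=\frac{8w}3$. Each window $[h,h+3w-1]$ modulo $P$ contains exactly $\frac{2w}{3}$ of these, so the second phase uses $\frac{7w}3$ more. The first two phases thus use $5w$ distinct positions per period.

\begin{lemma}\label{lem:opt}
    Every realization satisfies $\opt\geq(T-2)(8w-1)$.
\end{lemma}
\begin{proof}
    There are at least $T-2$ values $s\equiv h+h'\pmod P$ with $[s,s+P+d-1]\subseteq U$. For each of them, we match $8w-1$ requests at positions in $[s,s+P-1]$ to vertices in the same interval.

    Match the $3w$ third-phase requests at $s$ to $[s,s+3w-1]$. Let $r_0<\dots<r_{5w-1}$ be the positions in $[s,s+P-1]$ used by the first two phases. The sequence $r_i-i$ is non-decreasing and lies in $[s,s+3w]$. If $r_i-i>s$, match the request at $r_i$ to $s+3w+i$, which lies in $[r_i,r_i+3w-1]$. The indices with $r_i-i=s$ form a prefix. For each $i\geq1$ in this prefix, match the request at $r_i$ to $s+3w+i-1=r_i+3w-1$. All these vertices are distinct, and only the request at $r_0$ can be left out.
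\end{proof}

\begin{lemma}\label{lem:alg}
    Every fractional algorithm satisfies $\E[\val]\leq T\left(d+\frac{17w}6\right)$.
\end{lemma}
\begin{proof}
    Let $C:=\{u\in U:(u-h-h')\bmod P\in[0,d-1]\}$, so $|C|=Td$. All neighbors of third-phase requests lie in $C$. Hence $\val$ is at most $Td$ plus the flow that the first two phases send outside $C$.

    The decisions in the first phase do not depend on $(h,h')$. The sum $h+h'$ is uniform over the eight multiples of $w$ modulo $P$. Since $d\geq3w$, every vertex belongs to $C$ with probability at least $3/8$. So a first-phase request sends at most $5/8$ outside $C$ in expectation.

    Given $h$, the decisions in the second phase do not depend on $h'$. Modulo $P$, every neighbor of a second-phase request lies in $[h,h+d-1]\cup[h+3w,h+3w+d-1]$. It therefore belongs to $C$ for at least one of the two values of $h'$. So a second-phase request sends at most $1/2$ outside $C$ in expectation. Altogether,
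    \begin{equation*}
        \E[\val]\leq T\left(d+\frac58\cdot\frac{8w}3+\frac12\cdot\frac{7w}3\right)=T\left(d+\frac{17w}6\right).\qedhere
    \end{equation*}
\end{proof}

\begin{proofof}{Theorem~\ref{thm:hardness}}
    Combine Lemmas~\ref{lem:opt} and~\ref{lem:alg} and let $T\to\infty$. The competitive ratio of every fractional algorithm is at most
    \begin{equation*}
        \frac{d+17w/6}{8w-1}\leq\frac{35w/6+8}{8w-1}=\frac{35}{48}+O\left(\frac1d\right).
    \end{equation*}
    When $9$ divides $d$, we have $w=d/3$, and the left-hand side equals $\frac{35d}{48d-18}$. For a randomized algorithm, apply the bound to the fractional algorithm in which $x_v(u)$ is the probability that $v$ is matched to $u$.
\end{proofof}

\end{document}
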